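\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{mainthm}}
\newtheorem*{maincor}{Corollary~\ref{raagcor}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{B\!B}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\FA}{FA}

\begin{document}

\title[Retractions and Stallings--Bieri groups]{Commuting retractions and
the Dehn functions of Stallings--Bieri groups}
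\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isoperimetric inequality of Carter and
Forester for level sets in products of three cube complexes. It yields a
sharp bound, with no growth assumption on the factors.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{right-angled Artin group} $A_\Gamma$ of a finite simplicial graph
$\Gamma$ has a generator for each vertex and a commutation relation for
each edge. Its elements of exponent sum zero form the \emph{Bestvina--Brady
group} $\BB_\Gamma$ \cite{BeBr}. When $A_\Gamma$ is the direct product of
$n$ free groups of rank two, this subgroup is the \emph{Stallings--Bieri
group} $SB_n$, which is of type $\mathcal F_{n-1}$ and not of type
$\mathcal F_n$ \cite{Stallings,Bieri}.

For $n\geq 3$, Gersten \cite{Gersten} bounded the Dehn function of $SB_n$ by
a polynomial of degree five. A quadratic bound was proposed by Bridson
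\cite{Bridson}, established for $SB_3$ by Dison, Elder, Riley, and Young
\cite{DERY}, and proved for all $n\geq3$ by Carter and Forester \cite{CF}.
The last proof goes through a theorem on the zero-level set $[X]_0$ of a
height function on a product $X$ of three cube complexes. That theorem,
\cite[Theorem 4.2]{CF}, is the case of power functions in the result below.
Here \emph{admissible} means that each vertex lies on a bi-infinite edge
path along which the height is increasing.

\begin{mainthm}
Let $X_1,X_2,X_3$ be simply connected, admissible cube complexes with height
functions, and let $\delta$ be the maximum of their Dehn functions. Then
$Z=[X_1\times X_2\times X_3]_0$ is simply connected, and
\[ \delta_Z(n)\ \leq\ 585\,n^2+12\,\delta(2n). \]
In particular, if $\delta$ is finite-valued and $\delta\preceq n^\alpha$ for
some $\alpha\geq2$, then $\delta_Z\preceq n^\alpha$.
\end{mainthm}

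As in \cite{CF}, the application to groups is immediate.

\begin{maincor}
If $\Gamma$ is a join of three non-empty finite graphs, then the Dehn
function of $\BB_\Gamma$ is quadratic. This applies to $SB_n$ for all
$n\geq3$.
\end{maincor}

Carter and Forester tile a disk with triangles and bigons. Each triangle is
divided into seven regions by four kinds of paths, which are constructed and
measured separately, and the bigons are filled by a case analysis.
Kropholler and Llosa Isenrich \cite{KL} recast the triangles algebraically
and treat kernels of maps from products of groups to $\Z^m$. Their general
upper bound involves a superadditive closure and a logarithmic factor, which
they remove under a regularity assumption on the Dehn function. Triangles
are also used by Ascari, Bertolotti, Italiano, Llosa Isenrich, and
Migliorini \cite{ABILM}, who fill them by manipulating normal forms, and by
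Chang, Garc\'ia-Mej\'ia, and Migliorini \cite{CGM}, whose determination of
the Dehn functions of all finitely presented Bestvina--Brady groups includes
Corollary \ref{raagcor}.

\subsection*{Methods}
Confining one coordinate to a monotone line cuts out a subcomplex of $Z$,
which we call a \emph{sheet}. It is a copy of the product of the other two
factors, so its loops are easy to fill. Our proof rests on the observation
that $Z$ retracts onto every sheet, and that retractions in different
coordinates commute.

As a result, a path from one sheet to another closes up with three of its
own images to form a loop, its \emph{rectangle}. Bisecting the path divides
this rectangle into the rectangles of the two halves and three rectangles
lying in sheets (Figure \ref{fig}). This gives a recurrence
$F(2m)\leq 2F(m)+O(m^2)$ for the areas of rectangles, and the theorem
follows. Every path in the recursion is made of images of pieces of the
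original one. There are thus no connecting paths or normal forms to
construct, no distances to estimate, and no bigons to analyze. Since
rectangles project to trivial loops in the factors, the function $\delta$
does not enter the recurrence, which is why we need no assumption on its
growth.

The sheets come from the Embedding Lemma of \cite{CF}, whose content we
reprove in the first lines of Lemma \ref{sheetlemma}. The rest of that lemma
is the usual way of filling loops in a product; compare Brick \cite{Brick}.
Repeated bisection goes back to Gromov \cite[5.A$_3''$]{Gromov} and appears
in both \cite{DERY} and \cite{CF}, and our use of the third coordinate at
each midpoint corresponds to the $3$--coloring in \cite{CF}. The rectangles
and their decomposition are, to our knowledge, new.

\section{Preliminaries}

\subsection*{Dehn functions}
All paths and loops are edge paths. We write $\abs p$ for the length of $p$,
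$\bar p$ for its reverse, and $pq$ for concatenation. The \emph{filling
area} $\FA(p)$ of a loop in a cell complex $W$ is the least $N$ such that
$p$ equals, up to backtracking, a product of $N$ conjugates of boundaries of
$2$--cells, in either orientation. It is infinite if there is no such $N$.
By van Kampen's lemma, this is the least number of $2$--cells in a disk
filling $p$.

Filling area is unaffected by backtracking, reversal, and cyclic
permutation. If a subpath $s$ of a loop is replaced by a path $t$ with the
same endpoints, then the area changes by at most $\FA(s\bar t\,)$.

The \emph{Dehn function} $\delta_W(n)$ is the supremum of $\FA(p)$ over
loops with $\abs p\leq n$. We write $f\preceq g$ if
$f(n)\leq Kg(Kn+K)+Kn+K$ for some constant $K$ and all $n$. Up to the
resulting equivalence, the Dehn function of a group is that of any simply
connected complex on which it acts freely, combinatorially, and cocompactly.

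\subsection*{Height functions}
We use the terminology of \cite{CF}. A \emph{height function} on a cube
complex $X$ is a map $h\colon X\to\R$, affine on cubes, under which the
image of every edge is an interval between consecutive integers. We denote
all height functions by $h$ and put $[X]_0=h^{-1}(0)$. The height of a point
in a product is the sum of the heights of its coordinates.

A \emph{monotone line} is a $1$--dimensional subcomplex that $h$ maps
homeomorphically onto $\R$. The complex is \emph{admissible} if its monotone
lines cover its vertices.

\subsection*{Right-angled Artin groups}
The group $A_\Gamma$ acts freely and cocompactly on a CAT(0) cube complex
$X_\Gamma$, the universal cover of its Salvetti complex. The $1$--skeleton
is the Cayley graph of $A_\Gamma$, and exponent sum extends to a height
function \cite[Section 5]{BeBr}. If $\Gamma$ is non-empty then $X_\Gamma$ is
admissible, because the edges labeled by any one generator form monotone
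lines through all the vertices.

\section{The sheet lemma}

In this section $X_1,X_2,X_3$ are cube complexes with height functions, $X$
is their product, and $Z=[X]_0$.

\subsection*{Cells of the level set}
\emph{Slicing} a cube complex means subdividing its cubes along the integer
levels of $h$. This adds no vertices and leaves the edges intact. Each
square is cut into two triangles by its horizontal \emph{diagonal}, and
these diagonals are the only new edges. As in \cite{CF}, the level set $Z$
is a subcomplex of the sliced $X$, while the factors $X_i$ keep their
cubical structure.

The edges of $Z$ are therefore diagonals of squares of $X$. Along such an
edge, either two coordinates traverse edges, or one coordinate traverses a
diagonal. The remaining coordinates stay at vertices.

\begin{definition}
Let $L\subset X_i$ be a monotone line. The subcomplex
$S=\{z\in Z\mid z_i\in L\}$ is a \emph{sheet of type $i$}. For $z\in Z$, let
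$z^S$ be the result of replacing $z_i$ by the point of $L$ at the same
height.
\end{definition}

The map $z\mapsto z^S$ is a retraction of $Z$ onto $S$. It collapses an edge
to a vertex if the $i$th coordinate traverses a diagonal, and it takes every
other edge to an edge. So a path $p$ has an image path $p^S$, with
$\abs{p^S}\leq\abs p$. Sheets $S$ and $T$ of different types modify
different coordinates, and hence
\begin{equation}\label{commute}
z^{ST}=z^{TS}\ \text{ for all } z\in Z, \qquad
z^S\in T\ \text{ for all } z\in T.
\end{equation}

\begin{definition}
The \emph{$i$th shadow} $p_i$ of a path $p$ in $Z$ is the path in $X_i$
obtained by projecting $p$ to $X_i$ and replacing each diagonal by the two
upper sides of its square.
\end{definition}

Shadows respect concatenation and reversal, and $\abs{p_i}\leq2\abs p$. If
$S$ is not of type $i$, then $p$ and $p^S$ have the same $i$th shadow.

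\begin{lemma}[Sheet Lemma]\label{sheetlemma}
Let $\{i,j,k\}=\{1,2,3\}$. A sheet $S$ of type $i$ is homeomorphic to
$X_j\times X_k$, and every loop $q$ in $S$ satisfies
\[ \FA(q)\ \leq\ 3\abs q^2+2\FA(q_j)+2\FA(q_k), \]
where the areas are taken in $Z$, $X_j$, and $X_k$ respectively.
\end{lemma}

\begin{proof}
Write $S=[L\times Y]_0$ with $Y=X_j\times X_k$. Since $L$ has exactly one
point at each height, the projection $S\to Y$ is a homeomorphism. The cells
of $S$ have the form $[\sigma\times Q]_0$, with $\sigma$ a vertex or edge of
$L$ and $Q$ a cube of $Y$, and such a cell projects onto
$Q\cap h^{-1}(-h(\sigma))$. So the projection identifies $S$ with the
sliced $Y$.

Let $n=\abs q$. By crossing at most $n$ triangles, push each diagonal in $q$
onto the upper sides of its square in $Y$. The new loop has length at most
$2n$ and is a shuffle of $q_j$ and $q_k$. Interchanging consecutive steps in
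different factors crosses one square. After at most
$\abs{q_j}\,\abs{q_k}\leq n^2$ interchanges, we have a copy of $q_j$
followed by a copy of $q_k$, and we fill these in their factors. Every
square consists of two triangles, so the total area is at most
$n+2\bigl(n^2+\FA(q_j)+\FA(q_k)\bigr)$.
\end{proof}

\section{Filling rectangles in level sets}

\begin{theorem}\label{mainthm}
Let $X_1,X_2,X_3$ be simply connected, admissible cube complexes with height
functions, and let $\delta$ be the maximum of their Dehn functions. Then
$Z=[X_1\times X_2\times X_3]_0$ is simply connected, and
\[ \delta_Z(n)\ \leq\ 585\,n^2+12\,\delta(2n). \]
In particular, if $\delta$ is finite-valued and $\delta\preceq n^\alpha$ for
some $\alpha\geq2$, then $\delta_Z\preceq n^\alpha$.
\end{theorem}

\begin{corollary}\label{raagcor}
If $\Gamma$ is a join of three non-empty finite graphs, then the Dehn
function of $\BB_\Gamma$ is quadratic. This applies to $SB_n$ for all
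$n\geq3$.
\end{corollary}

\begin{proof}
If $\Gamma=\Gamma_1*\Gamma_2*\Gamma_3$ then $X_\Gamma$ is the product of the
complexes $X_{\Gamma_i}$. These have Dehn functions $\preceq n^2$, as CAT(0)
groups satisfy a quadratic isoperimetric inequality
\cite[III.$\Gamma$.1.6]{BH}. The group $\BB_\Gamma$ acts freely and
cocompactly on $[X_\Gamma]_0$, so the theorem gives the upper bound. The
lower bound is in Remark \ref{sharp} below.
\end{proof}

From now on we assume the hypotheses of the theorem. By admissibility, every
vertex of $Z$ lies in a sheet of each type.

\subsection*{Rectangles}
Let $A$ and $B$ be sheets of different types, and let $p$ be a path in $Z$
from $a\in A$ to $b\in B$. By \eqref{commute} we have $a^{AB}=a^B$ and
$b^{AB}=b^A$, so the following four paths fit end to end:
\[ a\ \xrightarrow{\ p\ }\ b\ \xrightarrow{\ \bar p^{B}\ }\ a^B\
\xrightarrow{\ p^{AB}\ }\ b^A\ \xrightarrow{\ \bar p^{A}\ }\ a. \]

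\begin{definition}
The \emph{rectangle} of $p$ is the loop
$R_{AB}(p)=p\,\bar p^{B}\,p^{AB}\,\bar p^{A}$.
\end{definition}

Every shadow of a rectangle is trivial up to backtracking. Indeed, if $B$ is
not of type $i$, then in the $i$th shadow the first side cancels the second
and the third cancels the fourth. Otherwise $A$ is not of type $i$, so the
second side cancels the third, and then the first cancels the fourth. As the
rectangle has length at most $4\abs p$, the Sheet Lemma gives
\begin{equation}\label{easy}
\FA(R_{AB}(p))\ \leq\ 48\abs p^2
\quad\text{whenever $R_{AB}(p)$ lies in a sheet.}
\end{equation}

\begin{lemma}\label{rectangles}
Every rectangle satisfies $\FA(R_{AB}(p))\leq576\abs p^2$.
\end{lemma}

\begin{proof}
It suffices to show, for $m=1,2,4,8,\dotsc$, that all rectangles with
$\abs p\leq m$ have area at most $144m^2$. We use induction on $m$.

If $\abs p\leq1$ then some coordinate stays at a vertex along $p$. The
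retractions act coordinatewise, so this coordinate is constant on each side
of $R_{AB}(p)$, and hence on the whole loop. By admissibility the loop lies
in a sheet, and \eqref{easy} applies.

Now assume the bound for $m$, and let $\abs p\leq 2m$. Write $p=\bar uv$,
where $u$ and $v$ start at the same vertex $c$ and have length at most $m$.
Choose a sheet $C$ through $c$ whose type differs from those of $A$ and $B$,
and put
\[ x=u\,\bar u^{A},\qquad y=v\,\bar v^{B}. \]
Read from $c$, the loop $R_{AB}(p)$ is
\[ (v\,\bar v^{B})\,(u^{B}\,\bar u^{AB})\,(v^{AB}\,\bar v^{A})\,
(u^{A}\,\bar u)\ =\ y\;x^{B}\;\bar y^{A}\;\bar x. \]
The endpoints $c$, $c^B$, $c^{AB}$, $c^A$ of these four arcs lie in $C$, by
\eqref{commute}. We may therefore replace each arc by its image in $C$, as
in Figure \ref{fig}. The costs of the replacements are the areas of the
loops
\begin{align*}
x\,\bar x^{C}&=R_{CA}(u), & x^{B}\,\bar x^{BC}&=R_{CA}(u^{B}),\\
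y\,\bar y^{C}&=R_{CB}(v), & y^{A}\,\bar y^{AC}&=R_{CB}(v^{A}),
\end{align*}
and the loop that remains is $R_{AB}(p^C)$. The inductive hypothesis applies
to $R_{CA}(u)$ and $R_{CB}(v)$. The other three rectangles lie in the sheets
$B$, $A$, and $C$, so \eqref{easy} applies to them. Altogether,
\[ \FA(R_{AB}(p))\ \leq\ 2\cdot144m^2+2\cdot48m^2+48(2m)^2
\ =\ 144(2m)^2. \qedhere \]
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05,every node/.style={font=\footnotesize}]
\fill[black!10] (0,0) -- (3,0) arc (-90:90:2.1 and 1.5)
  arc (0:180:1.5 and 1.4) -- cycle;
\draw (0,0) rectangle (3,3);
\draw[very thick] (0,0) arc (180:360:1.5 and 1.4)
  arc (-90:90:2.1 and 1.5) arc (0:180:1.5 and 1.4)
  arc (90:270:2.1 and 1.5);
\fill (0,0) circle (2pt);
\fill (3,0) circle (2pt);
\fill (3,3) circle (2pt);
\fill (0,3) circle (2pt);
\node[below left] at (0,0) {$c$};
\node[below right] at (3,0) {$c^B$};
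\node[above right] at (3,3) {$c^{AB}$};
\node[above left] at (0,3) {$c^A$};
\node[below] at (1.5,-1.4) {$y$};
\node[right] at (5.1,1.5) {$x^B$};
\node[above] at (1.5,4.4) {$y^A$};
\node[left] at (-2.1,1.5) {$x$};
\node at (1.5,1.5) {$R_{AB}(p^C)$};
\node at (1.5,-0.6) {$R_{CB}(v)$};
\node at (-1,1.5) {$R_{CA}(u)$};
\node at (4.02,1.5) {$R_{CA}(u^B)$};
\node at (1.5,3.6) {$R_{CB}(v^A)$};
\end{tikzpicture}
\caption{The outer loop is $R_{AB}(p)$ and the inner square is its image in
$C$. Each shaded region is filled within one sheet.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \textup{\ref{mainthm}}]
Given vertices $a,b\in Z$, choose sheets $A\ni a$ and $B\ni b$ of different
types. They are connected, by the Sheet Lemma, and both contain $a^B$. Hence
$Z$ is connected.

Let $p$ be a loop of length at most $n$, and now choose $A$ and $B$ of
different types through its basepoint. Then $p^A$, $p^{AB}$, and $p^B$ are
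loops at the same basepoint, and up to backtracking
\[ p\ =\ R_{AB}(p)\;p^{A}\;\bar p^{AB}\;p^{B}. \]
The rectangle has area at most $576n^2$, by Lemma \ref{rectangles}. Each of
the other three loops lies in a sheet. By the Sheet Lemma its area is
finite, since the $X_i$ are simply connected, and is at most
$3n^2+4\delta(2n)$. So $p$ is nullhomotopic in $Z$, and
$\FA(p)\leq585n^2+12\delta(2n)$.
\end{proof}

\begin{remark}\label{sharp}
The bound is sharp up to equivalence. Replace every edge of $Z$ by the upper
sides of its square. A $2$--cell of $Z$ is a horizontal triangle in a
$3$--cube, and its boundary becomes a loop that is filled by at most three
faces of that cube. A filling of area $N$ in $Z$ thus gives one of area at
most $3N$ in the unsliced $X$, which we can project to $Y=X_j\times X_k$.
Applying this to loops lifted from $Y$ to a sheet shows that
$\delta_Y\leq3\delta_Z$. Now $Y$ retracts onto each of its factors, and onto
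a product of two monotone lines, by maps that send each square to a square
or into the $1$--skeleton. Therefore $n^2+\delta(n)\preceq\delta_Z(n)$.

The same replacement of diagonals, carried out in $X_i$, shows that
$\delta_{X_i}$ is at most three times the Dehn function of the sliced $X_i$.
So the last assertion of the theorem also holds if its hypothesis is read
with the factors sliced.
\end{remark}

\end{document}
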